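# Sorting optimally for runs and dual runs, and the exact cost of galloping

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghasemi, Jugé, Khalighinejad and Yazdanyar proved that several natural merge sorts with galloping use $nH^*+O(n\log(H^*+2))$ comparisons, where $H^*$ is the dual run-length entropy. We improve both terms.

We define a quantity $J\le\min(H,H^*)$, where $H$ is the run-length entropy, and give a deterministic stable sort that uses $nJ+O(n)$ comparisons and $O(n+nJ)$ time. Up to $O(n)$ comparisons, it is optimal for every prescribed pair of run-length and dual-run-length sequences.

We also give a randomised galloping routine with which PowerSort, PeekSort and adaptive ShiversSort use $nJ+n\log\log(J+4)+O(n)$ expected comparisons. This second-order term is optimal, including its coefficient, for merge routines that keep little state between merges.

## 1. Introduction

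Logarithms are binary. We write $y^+=\max(y,0)$ and $\log^+y=(\log y)^+$. Comparisons are two-way. Ties are broken by position, so an input of length $n$ is a permutation $\pi$ mapping positions to ranks.

The *runs* of $\pi$ are obtained by repeatedly removing the longest monotone prefix. The *dual runs* are the runs of $\pi^{-1}$. Thus a dual run consists of elements with consecutive ranks that appear in increasing or decreasing order. Let $r(x)$ and $s(x)$ be the lengths of the run and the dual run containing an element $x$. The two entropies are

$$H=\frac1n\sum_x\log\frac n{r(x)},\qquad H^*=\frac1n\sum_x\log\frac n{s(x)}.$$

A natural merge sort consists of a *policy* and a *merge routine*. From the run lengths, the policy chooses an ordered binary tree whose leaves are the runs. The routine performs the merges. The *merge cost* $M$ is the total size of the internal nodes.

Following [8], a policy has *middle growth* if every node of height $h$ has at least $\beta^h$ elements, for a constant $\beta>1$. It has *tight middle growth* if every such node has at least $2^{h-\gamma}$ elements, for a constant $\gamma$. The second property implies the first. We use two known facts:

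- PowerSort, PeekSort and adaptive ShiversSort have middle growth [8] and satisfy $M\le nH+O(n)$ [15, 19].
- PowerSort, ShiversSort and NaturalMergeSort have tight middle growth [8].

### Previous results

For runs alone, $nH+O(n)$ comparisons suffice [15, 19], and this is optimal up to $O(n)$ [1].

For dual runs, McIlroy [17] obtained $O(n+nH^*)$ comparisons. The best bound I know for an efficient algorithm is due to Ghasemi et al. [8]. For the five policies above, they prove the bound

$$nH^*+2n\log(H^*+1)+O(n).$$

They also remark that the coefficient $2$ can be reduced to $1+o(1)$.

Three other lines of work are relevant.

- For multisets, $n$ times the entropy of the multiplicities, plus $O(n)$, is achievable. See Munro and Spira [18] for three-way comparisons, and Gagie and Nekrich [7] for two-way comparisons and $o(n/\log n)$ distinct keys. These bounds give no saving on distinct keys and do not exploit runs.
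- Barbay, Ochoa and Satti [2] exploit runs and multiplicities together. Van der Hoog, Rotenberg and Rutschmann [10] treat a large hierarchy of measures, including $H$ and $H^*$. Both works bound costs up to constant factors.
- Fredman [5] showed that any known set $P$ of permutations can be sorted with $\log|P|+2n$ comparisons. His method counts the members of $P$ consistent with earlier answers and is not efficient in general.

### New results

Define

$$J=\frac1n\sum_x\log^+\frac{n}{r(x)\,s(x)}.$$

Clearly $J\le\min(H,H^*)$, and the gap can be large. If all runs and dual runs have length $n^{1/3}$, then $H=H^*=\frac23\log n$ while $J=\frac13\log n$. If they all have length $\sqrt n$, then $H=H^*=\frac12\log n$ while $J=0$.

Let $\mathbf r$ and $\mathbf s$ be sequences of positive integers, each with sum $n$. Cut the positions into intervals of lengths $\mathbf r$ and the ranks into intervals of lengths $\mathbf s$. Let $P(\mathbf r,\mathbf s)$ be the set of all $\pi$ such that $\pi$ is monotone on each position interval and $\pi^{-1}$ is monotone on each rank interval.

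**Theorem 1.** There is a deterministic stable sorting algorithm that makes at most $nJ+O(n)$ comparisons. On a word RAM it uses $O(n+nJ)$ time, $O(n)$ words and $O(n)$ element moves. For all $\mathbf r,\mathbf s$, it makes at most $\log|P(\mathbf r,\mathbf s)|+O(n)$ comparisons on every input in $P(\mathbf r,\mathbf s)$.

Even an algorithm that is told $\mathbf r$ and $\mathbf s$ needs $\log|P(\mathbf r,\mathbf s)|$ comparisons in the worst case. So Theorem 1 is optimal up to $O(n)$ for every pair $(\mathbf r,\mathbf s)$. In particular, it gives $n\min(H,H^*)+O(n)$ comparisons.

The next theorem keeps the policies of [8] and replaces only the merge routine.

**Theorem 2.** There is an always-correct randomised stable merge routine that takes linear time, uses $O(\log n)$ words besides the usual buffer, and keeps no state between merges, with the following guarantee.

For a policy with middle growth, put $\eta=J+(M/n-H)$. If the policy has tight middle growth, one may instead put $\eta=H^*$. On every input, the expected number of comparisons is at most

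$$n\eta+n\log\log(\eta+4)+O(n).$$

It is also at most $M+O(n)$.

Hence all five policies achieve $nH^*+n\log\log(H^*+4)+O(n)$. PowerSort, PeekSort and adaptive ShiversSort achieve the same bound with $J$ in place of $H^*$.

For the lower bound, a *routine with $a$ bits of advice* receives an $a$-bit string before each merge. This string may depend arbitrarily on the whole input and on the random bits. The routine may be randomised and may depend on $n$ and on the node. It compares only elements of the two lists, and it must merge any two sorted lists correctly whatever the advice. Advice models the state carried between merges, such as TimSort's galloping threshold.

**Theorem 3.** Let $h\ge4$ be an integer and let $n\ge 2^{2h}$ be a power of two. Consider a policy that uses the perfectly balanced tree when all runs have length two, as all five policies above do. With any routine using at most $2^{h/2}$ bits of advice, some input with $H^*\le h$ requires at least

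$$nh+n\log\log h-O(n)$$

expected comparisons. The implied constant is absolute.

## 2. The quantity $J$ is an information bound

**Lemma 4.** Let $\pi\in P(\mathbf r,\mathbf s)$, and let $r'(x)$ and $s'(x)$ be the lengths of the prescribed intervals containing $x$. Then

$$\sum_x\log^+\frac{r'(x)}{r(x)}\le n,\qquad \sum_x\log^+\frac{s'(x)}{s(x)}\le n.$$

*Proof.* A run that starts inside a monotone interval extends at least to the end of that interval. So the runs cut each prescribed position interval into at most two pieces, of sizes $a$ and $b$. The interval contributes at most $a\log\frac{a+b}a+b\log\frac{a+b}b\le a+b$. The same argument applies to $\pi^{-1}$. ∎

**Lemma 5.** If $\pi\in P(\mathbf r,\mathbf s)$, then $nJ\le\log|P(\mathbf r,\mathbf s)|+4n$.

*Proof.* Let $X=\{x:r'(x)s'(x)<n\}$ and $k=|X|$. By Lemma 4,

$$nJ\le\sum_{x\in X}\log\frac n{r'(x)s'(x)}+2n.$$

Call the position interval of an element its *row*, and its rank interval its *column*. Counting elements by row and column gives a nonnegative integer matrix with margins $\mathbf r,\mathbf s$.

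Every such matrix comes from a member of $P(\mathbf r,\mathbf s)$. To see this, number the elements of each cell. Assign positions in the lexicographic order (row, column, number), and ranks in the order (column, row, number).

Let $a_j$ and $b_i$ count the elements of $X$ in row $j$ and in column $i$. Permuting the column labels among the elements of $X$ preserves the margins. It gives $k!/\prod_i b_i!$ assignments, and each matrix arises from at most $\prod_j a_j!$ of them. Using $k!\ge n^ke^{-n}$, we get

$$|P(\mathbf r,\mathbf s)|\ \ge\ \frac{k!}{\prod_j a_j!\prod_i b_i!}\ \ge\ e^{-n}\prod_{x\in X}\frac n{r'(x)s'(x)}.$$

The lemma follows because $2+\log e<4$. ∎

The last sentence of Theorem 1 therefore follows from the first.

## 3. Proof of Theorem 1

The algorithm finds the runs with $n-1$ comparisons. It then merges them, from left to right, into a sorted list $L$ with sentinels $\pm\infty$. The list stores positions, and the elements themselves are permuted once, at the end. Elements enter $L$ in order of position, and we call an element *older* than another if its position is smaller.

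### 3.1 Hills

An element of $L$ is a *valley* if it is older than both its neighbours, and a *peak* if it is younger than both. The sentinels count as valleys and are older than all elements. A *hill* is the stretch between two consecutive valleys. Its *size* is the number of gaps between neighbours that it contains.

Once $L$ contains an input element, every hill has size at least $2$ and has exactly one peak. Positions increase from the left valley to the peak and then decrease. For each hill we record its peak and its two valleys, and each valley points to its adjacent hills.

A newly inserted element $x$ is the youngest, so it is a peak. Valleys remain valleys, and no old element becomes a peak. If $x$ enters a hill of size $g$, there are two cases.

- If $x$ enters a gap next to the peak, it replaces that peak, and the hill grows to size $g+1$.
- Otherwise, the neighbour of $x$ on the side of the old peak becomes a valley. The hill *splits* into two hills, of sizes $a$ and $b$ with $a+b=g+1$.

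**Lemma 6.** If each element's hill is known when the element is inserted, all insertions together take $O(n)$ time and comparisons.

*Proof.* Store $L$ in a level-linked $(2,4)$-tree [11]. This structure supports insertion at a known place in $O(1)$ amortised time. It also supports a search from a given element in $O(\log(d+2))$ time, where $d$ is the distance to the target.

First test the two gaps next to the peak. If both tests fail, search from the two valleys in alternation until one search finishes. The hill then splits into sizes $a$ and $b$, and the search costs $O(1+\log\min(a,b))$.

Let $\Phi$ be the sum of the logarithms of the hill sizes. Then $0\le\Phi\le n+1$, and the growth of a hill does not decrease $\Phi$. A split increases $\Phi$ by $\log(ab/g)\ge\log\min(a,b)-1$. So the sum of $\log\min(a,b)$ over all splits is at most $2n+1$. ∎

### 3.2 Labels

To find hills, we bisect a range of integer labels. For counting comparisons, the label of an element could simply be its rank in $L$. The next lemma is needed only for the running time. It uses standard indirection techniques; compare [6, 13].

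**Lemma 7.** For some power of two $U$ with $2n\le U=O(n)$, one can maintain a strictly increasing labelling $\lambda:L\to\{0,\dots,U\}$, which may change at each insertion. With $O(n)$ space and preprocessing time, the following operations take $O(1)$ amortised time:

- insert an element next to a given one;
- mark an element (the sentinels are marked initially);
- given an integer $z\in[0,U]$, return the marked element $\kappa(z)$ whose label is nearest to $z$, with ties going to the smaller element.

*Proof.* Put $b=\max(2,\lceil\sqrt{\log n}\rceil)$. Store $L$ at the leaves of a sequence of trees of height four. When a node reaches $2b$ children, split it in $O(b)$ time into two nodes with $b$ children each. A root splits into two roots. There are $O(n/b^i)$ splits at height $i$, so splitting takes $O(n)$ time in total, and there are $O(1+n/b^4)$ roots.

Keep the roots in a packed-memory array [3, 14]. This structure stores $k$ records in order in $O(k)$ cells, with $O(1)$ empty cells between consecutive records, in $O(\log^2k)$ amortised time per insertion. Its total cost here is $O(n)$.

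The label of a leaf is the cell number of its root, followed by the four child ranks on its path, read as digits in base $2b$. Labels are therefore $O((1+n/b^4)(2b)^4)=O(n)$.

Each node keeps its children in fixed slots, and each child knows its parent and its slot. One word of $O(b\log b)=o(\log n)$ bits records the order of the slots and which children contain a marked leaf. Lookup tables of size $o(n)$ support the following in constant time: updating this word, converting between slots and ranks, and finding the nearest marked child on either side of a rank.

Call a root marked if it contains a marked leaf. Divide the roots into consecutive groups by starting a new group at each marked root. Each root points to its group's record, and these records form a doubly linked list. When a root splits, one half keeps its identity, a marked half if there is one. The other half is inserted as an unmarked root and then marked if necessary.

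Marking a root cuts a group in two. We scan the two parts in alternation and redirect the pointers of the smaller one. The potential $\sum_G|G|\log|G|$ over groups rises by $O(\log n)$ per new root. At a cut, it falls by at least the size of the smaller part. So this work takes $O(n)$ time in total.

To compute $\kappa(z)$, follow the digits of $z$ for as long as the corresponding nodes exist. The node words and the groups give the nearest marked subtree on each side. If the cell addressed by $z$ is empty, use a nearby root, or the first or last root. Descend to the nearest marked leaf on each side and compare the two labels. All this takes constant time. ∎

We mark exactly the valleys. Then $\kappa$ is nondecreasing, $\kappa(0)=-\infty$ and $\kappa(U)=+\infty$.

### 3.3 Merging one run

The first run is inserted without comparisons. Each later run, of length $r$, is processed in three steps. The list $L$ does not change during the first two.

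1. Let $q$ be the power of two with $r\le q<2r$. Merge the run linearly, in sorted order, against the sequence $\kappa(0),\kappa(U/q),\dots,\kappa(U)$. For every element $x$ of the run, this gives integers $z,z'$ with $z'-z=U/q$ and $\kappa(z)<x<\kappa(z')$.
2. Take the elements $x$ of the run in order of position. If $x$ has a predecessor in the run, test whether $x$ lies in the same hill as that predecessor. If there is no predecessor or the test fails, bisect $[z,z']$, maintaining $\kappa(z)<x<\kappa(z')$. Stop when $\kappa(z)$ and $\kappa(z')$ are consecutive valleys.
3. Insert the elements in order of position, using Lemma 6, and mark the new valleys.

Step 1 follows the idea of Hwang–Lin merging [12], and Step 2 is a form of Gilbert–Moore search [9].

Step 1 costs $O(r)$ time and comparisons.

Step 3 needs the *current* hill of $x$. If $x$ is the first element of the run in the hill found in Step 2, that hill is still intact. Otherwise, its predecessor $x'$ has just been inserted in that hill's range and is a peak. Beyond $x'$, in the direction of the run, this range contains only elements of earlier runs, and so at most one peak. Hence $x$ lies in the hill of $x'$ or in the next hill, and one comparison decides which. By Lemmas 6 and 7, Step 3 costs $O(n)$ over all runs.

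It remains to count bisection steps. Each costs one comparison and constant time.

**Lemma 8.** If $x$ is the $j$-th oldest element of its dual run, it needs at most $\log^+\frac{n}{r(x)j}+O(1)$ bisection steps.

*Proof.* Suppose that bisection is used for $x$. Let $p<p'$ be the valleys of its hill and let $g\ge2$ be the size of that hill. Then $\lambda(p')-\lambda(p)\ge g$.

The invariant gives $\kappa(z)\le p$ and $\kappa(z')\ge p'$. So $[z,z']$ contains the midpoint of $[\lambda(p),\lambda(p')]$. Once $z'-z\le g/2$, we have $[z,z']\subseteq[\lambda(p),\lambda(p')]$, hence $\kappa(z)=p$ and $\kappa(z')=p'$. In particular, an interval of length one is never bisected. The number of steps is at most

$$\log^+\frac{2U}{r(x)g}+1.$$

It now suffices to show that $g\ge j/2$. This is clear for $j=1$, so let $j\ge2$. Let $x_1,\dots,x_j=x$ be the $j$ oldest elements of the dual run, in order of position. Their ranks are consecutive and monotone.

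Suppose $x_{j-1}$ were in the current run. Since the run is monotone, $x_{j-1}$ would immediately precede $x$ in it. No element of $L$ separates the two, so the test in Step 2 would have succeeded.

Thus $x_1,\dots,x_{j-1}$ are already in $L$, where they are consecutive, and $x$ falls into the next gap. None of $x_2,\dots,x_{j-1}$ is a valley, because each has an older neighbour. Therefore $g\ge j-1\ge j/2$. ∎

For a dual run of length $s$, we have $\sum_{j=1}^s\log(s/j)=\log(s^s/s!)\le s\log e$, as in the analysis of [7]. Summing Lemma 8 over all elements bounds the number of bisection steps by

$$\sum_x\log^+\frac n{r(x)s(x)}+O(n)=nJ+O(n).$$

All other work is $O(n)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Every merge has a good threshold

The output of a merge consists of maximal *streaks* taken alternately from the two lists. One comparison tells which list starts. It then suffices to find the length $\ell\ge1$ of each streak. A question "is $\ell\le y$?" costs at most one comparison.

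McIlroy's *$t$-gallop* [4, 8, 17] asks $y=1,2,\dots,t$, then $y=t+1,t+2,t+4,\dots$, until the answer is yes. It finishes with a binary search. We charge it the cost

$$c_t(\ell)=\begin{cases}\ell&\text{if }\ell\le t+2,\\ t+2\lceil\log(\ell-t)\rceil&\text{otherwise.}\end{cases}$$

For $\tau\ge1$, put $f_\tau(y)=\min(y,\sqrt{\tau y})$. This function is concave and vanishes at $0$, so it is subadditive. We claim that for $\tau\ge2t+32$,

$$c_t(\ell)\le f_\tau(\ell)+\mathbf 1[t+3\le\ell<t+7]-\mathbf 1[\ell\ge t+7].\tag{1}$$

Indeed, $c_t(\ell)-\ell$ equals $1,0,1,0$ for $\ell-t=3,4,5,6$, and is at most $-1$ for $\ell-t\ge7$. This proves (1) when $\ell\le\tau$. When $\ell>\tau$, the number $\frac12\sqrt{\tau\ell}$ is at least $t+3$ and also at least $\sqrt{8\ell}\ge2\log\ell$. Hence $c_t(\ell)+1\le t+3+2\log\ell\le f_\tau(\ell)$.

The negative term in (1) lets long streaks pay for failed gallops. As a result, the overhead decays exponentially in the largest threshold allowed, whereas the overhead bound in [8] decays like $1/t$.

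**Lemma 9.** Let $\ell_1,\dots,\ell_N$ be the streak lengths of a merge. For every integer $k\ge0$, there is $j\in\{0,\dots,k\}$ such that

$$\sum_i c_{4j}(\ell_i)\le\sum_i f_{8k+32}(\ell_i)+2^{-k}N.$$

*Proof.* Let $N_j$ count the streaks of length at least $4j+3$. By (1), for every $j\le k$,

$$\sum_i c_{4j}(\ell_i)\le\sum_i f_{8k+32}(\ell_i)+N_j-2N_{j+1}.$$

If $N_j\le2N_{j+1}$ for some $j<k$, take that $j$. Otherwise $N_k\le2^{-k}N$, and we take $j=k$. ∎

### 4.2 The routine

We learn the threshold during the merge by following the perturbed leader, a method of Hannan and of Kalai and Vempala [16]. For a merge of $m$ elements, let $K=\lceil\log m\rceil$ and let $Q$ be the least power of two with $Q\ge\sqrt m$.

> Initialise counters $Z_0,\dots,Z_K$ independently and uniformly in $\{0,\dots,Q-1\}$.
>
> For each streak, let $j$ be the least index minimising $Z_j$. Find the streak's length $\ell$ with a $4j$-gallop. Then add $c_{4i}(\ell)-\ell$ to $Z_i$ for every $i$.

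Only counters with $4i+3\le\ell$ change. If we maintain the minimiser of every suffix of the counters, each streak takes $O(\ell)$ time. So the merge takes $O(m)$ time and $O(\log m)$ extra words.

**Lemma 10.** The expected number of comparisons in a merge is at most

$$\min_{0\le j\le K}\sum_i c_{4j}(\ell_i)+O(m^{2/3}).$$

*Proof.* Put $e_i(j)=c_{4j}(\ell_i)-\ell_i$. Let $Z^{(i)}$ be the vector of counters after $i$ streaks, and let $j_i$ be its least minimiser. Then $\min Z^{(i)}\ge\min Z^{(i-1)}+e_i(j_i)$. Summing gives

$$\sum_i e_i(j_i)\le Q+\min_j\sum_i e_i(j).$$

For streak $i$, the routine uses $j_{i-1}$ rather than $j_i$. We bound the cost of this difference.

Considering the cases $\ell\le2t+2$ and $\ell>2t+2$ shows that $|c_t(\ell)-2\log\ell|=O(t+1)$. So there is $\Delta=O(K)$ with $|e_i(j)-e_i(j')|\le\Delta$ for all $i,j,j'$.

Hence $j_i\ne j_{i-1}$ only if two entries of $Z^{(i-1)}$ differ by at most $\Delta$. The streak lengths do not depend on the random initial values, so this event has probability at most $(K+1)^2(2\Delta+1)/Q$. Each such event costs at most $\Delta$. The expected total excess is therefore $O(Q+mK^4/Q)=O(m^{2/3})$. ∎

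### 4.3 Summing over the tree

Identify each node with its set of elements, and define

$$G(\tau)=\sum_{v\ne\text{root}}\ \sum_{\text{dual runs }S}f_\tau(|S\cap v|).$$

When $v$ is merged with its sibling, the elements of $S\cap v$ lie in one streak, as observed in [8]. This is because $S$ has consecutive ranks, along which positions are monotone. By subadditivity, the sum of $f_\tau(\ell)$ over all streaks of all merges is at most $G(\tau)$. In particular, there are at most $G(1)$ streaks.

**Lemma 11.** For either choice of $\eta$ in Theorem 2 and every $\tau\ge1$,

$$G(\tau)\le n\eta+n\log\tau+O(n).$$

*Proof.* Fix a dual run $S$ of length $s$. By the Cauchy–Schwarz inequality, any $p$ disjoint nodes contribute at most $\min(s,\sqrt{\tau sp})$ for $S$.

*Case $\eta=H^*$.* The nodes of height $h$ are disjoint, and there are at most $n2^{\gamma-h}$ of them. So $S$ contributes at most

$$\sum_{h\ge0}\min\left(s,\sqrt{\tau sn2^{\gamma-h}}\right)\le s\log\frac{\tau n}s+O(s).$$

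Summing over $S$ gives the claim.

*Case $\eta=J+M/n-H$.* There are at most $2^d$ nodes of depth $d$. So the depths $d\le\log(s/\tau)$ contribute $O(s)$ in total.

At greater depths, use $f_\tau(y)\le y$. Let $d(x)$ be the depth of the leaf containing $x$, and put $\delta(x)=d(x)-\log(n/r(x))$. The number of times an element $x\in S$ is counted is at most

$$1+\left(d(x)-\log\frac s\tau\right)^+\le1+\log^+\frac n{r(x)s}+\log\tau+\delta(x)^+.$$

We have $\sum_x\delta(x)=M-nH$. By Kraft's equality,

$$\sum_x(-\delta(x))^+\le\sum_x2^{-\delta(x)}=n\sum_{\text{leaves }v}2^{-\operatorname{depth}(v)}=n.$$

Thus $\sum_x\delta(x)^+\le M-nH+n$, and the claim follows. ∎

By middle growth, the sum of $m^{2/3}$ over all merges is at most $\sum_h n\beta^{-h/3}=O(n)$.

Fix $k\ge0$. Apply Lemma 10 to each merge, together with Lemma 9 for the parameter $\min(k,K)$. When $k>K$, use $2^{-K}N\le1$ and the monotonicity of $f_\tau$ in $\tau$. The expected total number of comparisons is at most

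$$G(8k+32)+2^{-k}G(1)+O(n).$$

Note that $\eta\ge0$, since $M\ge nH$ for every binary tree. Taking $k=\lceil\log(\eta+2)\rceil$ and using Lemma 11 gives $n\eta+n\log\log(\eta+4)+O(n)$.

Taking $k=K$ in each merge instead, and using $f_\tau(\ell)\le\ell$, gives $M+O(n)$. This proves Theorem 2. ∎

**Remark (a deterministic variant).** The leading term $n\eta$ does not need randomness. Let $C$ be the cost charged so far in all merges. Use the threshold $t=q^2$, where $q=1+\lfloor C/n\rfloor$.

A streak that incurs the $+1$ in (1) is charged more than $q^2$. So there are at most $n/q^2+1$ such streaks for each value of $q$, and $O(n)$ in all. By (1) and Lemma 11, the final cost satisfies $C\le n\eta+2n\log(1+C/n)+O(n)$. Hence $C/n=O(\eta+1)$, and so $C\le n\eta+2n\log(\eta+2)+O(n)$.

## 5. Proof of Theorem 3

The hard input has keys of $K=\Theta(h)$ different frequencies. In any one merge, short blocks of equal keys are then rare. Blocks shorter than $\log K$ are hidden among streaks that occur by chance, which costs each element about $\log\log K$ extra levels of comparisons.

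We may assume that $h$ is large, since bounded $h$ is absorbed by the $O(n)$ term. Let $K$ be the power of two with $h/4<K\le h/2$. Put $k_0=h-K/2-1$ and $w=2^{k_0}$. Then $w\ge2^{3h/4-1}$, and $K$ divides $w$.

### 5.1 The input

Give position $p\in\{0,\dots,n-1\}$ the *scale* $k(p)=k_0+(p\bmod K)$ and the *symbol* $p\bmod2^{k(p)}$. A symbol determines its scale. There are $2^k/K$ symbols of scale $k$, and each occurs exactly once in every aligned interval of length $2^k$.

The symbols are the keys. Order them uniformly at random, subject to the symbol $0$ being the smallest.

A *window* is an aligned interval of length $w$. Its symbols are distinct and include $0$. Rearrange each window recursively: its first half receives the keys of odd rank, and its second half receives those of even rank.

Every aligned subinterval of a window now starts with its minimum and ends with its maximum. So each aligned pair is increasing. There is a strict descent between consecutive pairs, including across window boundaries, because every window starts with $0$. Thus all runs have length two, and the merge tree is perfectly balanced.

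The occurrences of one symbol form a rank interval on which $\pi^{-1}$ is increasing. Each scale accounts for $n/K$ elements. By Lemma 4,

$$H^*\le k_0+\frac{K-1}2+1\le h.$$

### 5.2 Merges inside windows

In each of these merges, the two lists alternate perfectly. Every two neighbours in the output must be compared directly. Otherwise, exchanging them would give another pair of sorted lists consistent with all the answers.

So a merge of size $m$ costs at least $m-1$ comparisons, whatever the advice. The merges of sizes $4,8,\dots,w$ cost at least $(k_0-2)n$ in total.

### 5.3 Larger merges

Consider a merge of size $m=2^dw$, where $1\le d\le K-1$. Write $\mathtt A$ or $\mathtt B$ for each output element, according to whether it comes from the left or the right list. The resulting word is a concatenation of *tokens*, one for each symbol present:

- For $1\le j\le d$, each of the $m/(K2^j)$ symbols of scale $k_0+d-j$ gives a *long token* $T_j=\mathtt A^{2^{j-1}}\mathtt B^{2^{j-1}}$.
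- The other $u=m(K-d)/K$ elements have distinct symbols. They give $u/2$ tokens $\mathtt A$ and $u/2$ tokens $\mathtt B$.

Delete the first token, which is the copy of $T_d$ for the symbol $0$. Let $b_j$ be the number of remaining tokens $T_j$, so that $\sum_jb_j\le m/K$. The remaining token sequence $Y$ is a uniformly random arrangement of a fixed multiset. Let $W$ be its concatenation.

We bound the Shannon entropy $\operatorname{Ent}(W)$ from below. First,

$$\operatorname{Ent}(Y)=\log\frac{(u+\sum_jb_j)!}{((u/2)!)^2\prod_jb_j!}\ \ge\ \log\binom u{u/2}+\sum_j\log\frac{u^{b_j}}{b_j!}.$$

Let $V_j$ be the number of occurrences of $T_j$ as a factor of $W$. Given $W$, the sequence $Y$ is determined by which $b_j$ of these occurrences are tokens, for each $j$. Hence

$$\operatorname{Ent}(Y\mid W)\le\mathbb E\sum_j\log\frac{V_j^{\,b_j}}{b_j!}.$$

Since $W$ is a function of $Y$, we have $\operatorname{Ent}(W)=\operatorname{Ent}(Y)-\operatorname{Ent}(Y\mid W)$. Jensen's inequality now gives

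$$\operatorname{Ent}(W)\ge u-\log(u+1)+\sum_jb_j\log\frac u{\mathbb EV_j}.\tag{2}$$

Put $\ell_j=\min(2^j,\log K)$. We claim that

$$\mathbb EV_j\le5m\,2^{-\ell_j}.\tag{3}$$

Distinct occurrences of $T_j$ cannot overlap. So a long token meets at most three of them: one containing its first letter, one containing its last letter, and one centred on its unique factor $\mathtt{AB}$. This accounts for at most $3m/K\le3m\,2^{-\ell_j}$ occurrences.

Every other occurrence consists of one-letter tokens. The probability that $\ell_j$ given consecutive entries of $Y$ are prescribed one-letter tokens is at most

$$\left(\frac{u/2}{u-\ell_j}\right)^{\ell_j}\le2\cdot2^{-\ell_j},$$

because $u\ge w/K\ge2\log^2K$. There are at most $m$ starting entries, which proves (3).

Let $\Lambda=\lfloor\log\log K\rfloor$. Each $j\le\min(d,\Lambda)$ has $b_j\ell_j=m/K$, apart from a loss of at most $\log K$ for the deleted token. Combining (2) and (3) gives

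$$\operatorname{Ent}(W)\ge\frac mK\left(K-d+\min(d,\Lambda)-\log\frac{5K}{K-d}\right)-O(h).\tag{4}$$

Fix the random bits of the algorithm. The advice, followed by the comparison outcomes of this merge, takes values in a prefix-free set and determines $W$. So the expected number of comparisons in the merge is at least $\operatorname{Ent}(W)-2^{h/2}$.

### 5.4 The total

For each $d$, there are $n/m$ merges of size $m=2^dw$. There are fewer than $n/w$ of these merges in all, so the losses of $2^{h/2}+O(h)$ per merge add up to $O(n)$. Moreover, with all sums over $1\le d\le K-1$,

$$\frac1K\sum_d(K-d)=\frac{K-1}2,\qquad \frac1K\sum_d\min(d,\Lambda)\ge\Lambda-1,\qquad \frac1K\sum_d\log\frac{5K}{K-d}\le\log(5e).$$

Sum (4) over these merges and add the merges inside windows. The expected number of comparisons is at least

$$n\left(k_0+\frac{K-1}2+\Lambda\right)-O(n)=nh+n\log\log h-O(n).$$

This holds for every fixing of the random bits. Hence some input in the support of the distribution attains the bound in expectation over those bits. ∎

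## 6. Open questions

Theorems 2 and 3 determine the second-order term for randomised routines. For deterministic routines with little state, the optimal excess over $nH^*$ remains between $n\log\log H^*$ and the $(1+o(1))\,n\log H^*$ indicated in [8], up to $O(n)$. I also do not know whether Theorem 3 holds for every merge policy.
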